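# A SHORT PROOF OF ASYMPTOTIC NORMALITY FOR KERNEL COVARIANCE ESTIMATORS IN LONGITUDINAL AND SPATIAL DATA

Claude

*Autonomous unpublished manuscript*

Li, Wang, Hong, Turner, Lupton and Carroll (2007) showed that a kernel estimator of a covariance function is asymptotically normal when the data are observed, with error, at the points of an inhomogeneous Poisson process. We give a short proof of their result. Once the random field is held fixed, the estimator is essentially a sum over pairs of Poisson points. An elementary inequality shows that its characteristic function is that of a compound Poisson variable, up to an error of the order of the bandwidth. Normality then follows from a weak law of large numbers for the field. No mixing rate is needed, and under strict stationarity their moment condition of order $2+\eta$ can be dropped.

## 1. Introduction

Our subject is the limit distribution of kernel covariance estimators for data collected at irregular times or locations. We work in the setting of Li et al. [9], where a vector of responses is recorded at each point of an inhomogeneous Poisson process on $[0,L]$. Their main result, Theorem 1, says that the estimator with bandwidth $h$ is asymptotically normal at rate $(Lh)^{1/2}$. Their results on a symmetrized estimator and on the correlation function are derived from it.

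Covariance estimation from Poisson samples goes back to Masry [10] and Karr [6]. Guan, Sherman and Calvin [4] proved asymptotic normality of a kernel variogram estimator by a blocking argument, which [9] adapts to inhomogeneous sampling. Li, Genton and Sherman [8] use the same method for space–time data. Błaszczyszyn, Yogeshwaran and Yukich [1] have recently treated empirical covariograms for more general point processes, under fast mixing. The proof in [9] has two long parts. One evaluates the covariance through a seven-term expansion of a fourth-order moment measure. The other compares well-separated blocks with independent copies and applies Lyapounov's theorem.

Our proof differs in three respects. First, we condition on the field, so that the only remaining randomness is a marked Poisson process. Second, one inequality (Lemma A.1) gives the characteristic function directly. The limiting variance is read off from a double integral, no independent blocks are constructed, and no central limit theorem is invoked. Mixing enters only through a law of large numbers. Third, the effect of estimating the subject means is removed by a first-moment bound.

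Lemma A.1 belongs to the tradition of Poisson approximation for pair statistics; see Silverman and Brown [12] and, closest to our use, Decreusefond, Schulte and Thäle [2]. The error bound in [2] counts overlapping pairs. Here it is of order $Lh^2$, which need not tend to zero. We weight each pair by its contribution and obtain $O(h)$. The differential inequality we use is in the style of Janson [5], and the variance formula in the lemma is standard [11].

Sections 2 and 3 give the model and the results, including a necessary clarification of the moment condition of [9]. Section 4 is a brief discussion, and the Appendix contains the proofs.

## 2. Model assumptions and estimators

There are $R$ independent subjects and a finite set $\mathcal X=\{x_1,\dots,x_m\}$ of subunit positions. The unit locations $S_{ri}$ of subject $r$ form a Poisson process on $[0,L]$ with intensity $\nu g(s/L)$, where $\nu>0$ and $g$ is a density on $[0,1]$. The observations are

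$$Y_{rij}=\Psi_r(x_j)+Z_r(S_{ri},x_j)+\varepsilon_{rij}. \tag{1}$$

Here $\Psi_r$ is a fixed subject effect, and $Z_r$ is a copy of a measurable, centered field $Z$, independent of the locations. We write $Z(s)$ for the vector $\{Z(s,x)\}_{x\in\mathcal X}$.

The error vector of a unit at $s$ is an independent mark, whose law $Q_s$ has mean zero and covariance $\sigma_\varepsilon^2I_m$. The errors are only called uncorrelated in [9], but independence between units is used in its Lemmas A.3 and A.4.

From now on $x_1,\dots,x_4$ denote arbitrary elements of $\mathcal X$. The second and fourth moments of $Z$ depend only on lags:

$$\mathcal V(x_1,x_2,s_1-s_2)=E\{Z(s_1,x_1)Z(s_2,x_2)\},$$

$$\mathcal M(x_1,x_2,x_3,x_4,s_1-s_2,s_3-s_4,s_2-s_4)=\operatorname{cov}\{Z(s_1,x_1)Z(s_2,x_2),\,Z(s_3,x_3)Z(s_4,x_4)\}.$$

Let $K_h=h^{-1}K(\cdot/h)$, and let $\overline Y_{r\cdot j}$ be the average of $Y_{rij}$ over $i$. The estimator is

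$$\widehat{\mathcal V}(x_j,x_l,\Delta)=\frac{\sum_r\sum_{i\ne k}K_h(S_{ri}-S_{rk}-\Delta)(Y_{rij}-\overline Y_{r\cdot j})(Y_{rkl}-\overline Y_{r\cdot l})}{\sum_r\sum_{i\ne k}K_h(S_{ri}-S_{rk}-\Delta)}. \tag{2}$$

When $\mathcal V$ is even in $\Delta$, one also uses $\widetilde{\mathcal V}$, defined by (2) with the weights $K_h(|S_{ri}-S_{rk}|-|\Delta|)$. In the separable case $\mathcal V(x_1,x_2,\Delta)=G(x_1,x_2)\rho(\Delta)$, $\rho(0)=1$, the correlation function is estimated by

$$\widehat\rho(\Delta)=\sum_{x_2\le x_1}\widetilde{\mathcal V}(x_1,x_2,\Delta)\Big/\sum_{x_2\le x_1}\widetilde{\mathcal V}(x_1,x_2,0).$$

## 3. Asymptotic results

The assumptions are numbered as in [9]. Apart from assumption 4, discussed below, each is implied by its counterpart there. The letter $C$ denotes constants that do not depend on $L$.

1. The density $g$ is bounded, and $f_1(u)=\int g(t+u)g(t)\,dt$ satisfies $|f_1(u)-f_1(0)|\le C|u|$.

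2. $\mathcal V$ is twice continuously differentiable and integrable in $\Delta$.

3. $\mathcal M$ is continuous, and $\sup_{u,v}\int|\mathcal M(x_1,x_2,x_3,x_4,u,v,w)|\,dw<\infty$.

4. For an interval $I$, let $b(I)$ be the sum of $K_h(S_{ri}-S_{rk}-\Delta)\{Y_{rij}-\Psi_r(x_j)\}\{Y_{rkl}-\Psi_r(x_l)\}$ over $i\neq k$ with $S_{ri},S_{rk}\in I$. Consider the inequality
$$E|b(I)-Eb(I)|^{2+\eta}\le C\{\operatorname{var}b(I)\}^{1+\eta/2}. \tag{3}$$
At least one of the following holds.

   (a) There are $n$ disjoint subintervals of $[0,L]$ of common length $\ell$, with $n\to\infty$, $\ell\to\infty$ and $n\ell/L\to1$, such that for each fixed $\Delta,j,l$, inequality (3) holds on all of them with some fixed $\eta>0$ and $C$.

   (b) The variables $|Z(s)|^4$, $s\ge0$, are uniformly integrable, and so are the squared norms of the errors under the laws $Q_s$.

5. $\alpha(\tau)\to0$ as $\tau\to\infty$. Here $\alpha(\tau)$ is the supremum of $|P(A\cap B)-P(A)P(B)|$ over $t$, over events $A$ determined by $Z$ on $[0,t]$, and over events $B$ determined by $Z$ on $[t+\tau,\infty)$.

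6. $K$ is a continuous symmetric density supported on $[-1,1]$. Put $\sigma_K^2=\int u^2K(u)\,du$ and $R_K=\int K^2$.

7. $m$ and $R$ are fixed, $L\to\infty$, $h\to0$, $Lh\to\infty$ and $Lh^5=O(1)$.

Condition (9) of [9] is inequality (3). It is printed for $I=[0,L]$, but the last step of Lemma A.4 of that paper applies it to each of a family of blocks of length $L^p-L^q$. Assumption 4(a) is the condition as it is used there, with any block length allowed. Subtracting a constant from the products in $b(I)$, as that step does, makes no difference to our proof.

Assumption 4(b) is automatic for a strictly stationary field with identically distributed errors, and in that case (3) is not needed at all. The printed condition on $[0,L]$ alone is not sufficient, as Proposition 1 below shows.

Put $\gamma=\nu^2f_1(0)>0$ and $\operatorname{bias}(x_1,x_2,\Delta)=\sigma_K^2h^2\mathcal V''(x_1,x_2,\Delta)/2$, where primes on $\mathcal V$ and $\rho$ denote derivatives in $\Delta$. Define

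$$\begin{aligned}\Gamma_{1234}(\Delta)={}&\mathcal M(x_1,x_2,x_3,x_4,\Delta,\Delta,0)+I(x_2=x_4)\sigma_\varepsilon^2\mathcal V(x_1,x_3,0)\\&+I(x_1=x_3)\sigma_\varepsilon^2\mathcal V(x_2,x_4,0)+I(x_1=x_3,x_2=x_4)\sigma_\varepsilon^4 .\end{aligned}$$

Let $\Gamma_{1243}$ be the same expression with $x_3$ and $x_4$ interchanged. Its first term equals $\mathcal M(x_1,x_2,x_3,x_4,\Delta,-\Delta,-\Delta)$.

**THEOREM 1.** *Under assumptions 1–7, for any finite collection of triples $a=(x_1,x_2,\Delta)$, the variables*

$$(RLh)^{1/2}\{\widehat{\mathcal V}(a)-\mathcal V(a)-\operatorname{bias}(a)\}$$

*converge jointly in law to a centered normal vector with covariance $\gamma^{-1}\Xi$. For $a'=(x_3,x_4,\Delta')$,*

$$\Xi(a,a')=R_K\{I(\Delta'=\Delta)\Gamma_{1234}(\Delta)+I(\Delta'=-\Delta)\Gamma_{1243}(\Delta)\}.$$

**THEOREM 2.** *Suppose also that $\mathcal V$ is even in $\Delta$. Then Theorem 1 holds for $\widetilde{\mathcal V}$, with $\Xi(a,a')$ replaced by $I(|\Delta'|=|\Delta|)\Omega_{1234}(\Delta)$, where*

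$$\Omega_{1234}(\Delta)=\tfrac14R_K\{1+I(\Delta=0)\}\sum_{u\in\{1,-1\}}\{\Gamma_{1234}(u\Delta)+\Gamma_{1243}(u\Delta)\}.$$

**COROLLARY 1.** *In the setting of Theorem 2, let $\mathcal V$ be separable with $G_+=\sum_{x_2\le x_1}G(x_1,x_2)\ne0$. Let $\Omega_+$ be the sum of $\Omega_{1234}$ over $x_2\le x_1$ and $x_4\le x_3$. Then, for $\Delta\neq0$,*

$$(RLh)^{1/2}\Big[\widehat\rho(\Delta)-\rho(\Delta)-\tfrac12\sigma_K^2h^2\{\rho''(\Delta)-\rho(\Delta)\rho''(0)\}\Big]\Rightarrow\operatorname{Normal}\Big\{0,\frac{\Omega_+(\Delta)+\rho^2(\Delta)\Omega_+(0)}{\gamma G_+^2}\Big\}.$$

REMARK. The blocks of $\Xi$ are the matrices $\Sigma(\Delta)$ and $C(\Delta,\Delta')$ of [9]. The factor $R_K$ in the latter is present in Lemma A.3 of [9] but was omitted from the statement of its Theorem 1. Our $\Omega$ reduces to the one in [9] when $\Gamma$ is even in $\Delta$. The proof there takes this evenness for granted; it holds if $m=1$ or if the field is reversible.

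**PROPOSITION 1.** *There is a model satisfying assumptions 1–3 and 5–7, and satisfying (3) for $I=[0,L]$ and all large $L$, in which the conclusion of Theorem 1 fails.*

## 4. Discussion

About $Lh$ pairs of units contribute to the estimator at a given lag, and only a fraction $O(h)$ of them share a unit with another pair. Given the field, these pairs behave like a Poisson process, which is the source of the normal limit. The field contributes only a fraction $O(h)$ of the variance, and it has only to make the conditional variance settle down to a constant. This is why the dependence may decay arbitrarily slowly in assumption 5.

## APPENDIX: PROOFS

Section A.1 treats one subject, and Section A.2 deduces the theorems and the corollary. Section A.3 proves Proposition 1 and is not used elsewhere.

We use the Mecke formula ([7], Theorem 4.4). If $\mathcal P$ is a Poisson process with finite intensity measure $\mu$, and $\varphi$ is nonnegative or either side converges absolutely, then

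$$E\sum_{p_1,\dots,p_k\in\mathcal P\text{ distinct}}\varphi(p_1,\dots,p_k;\mathcal P\setminus\{p_1,\dots,p_k\})=\int E\varphi(p_1,\dots,p_k;\mathcal P)\,d\mu^k .$$

Double integrals with no measure indicated are taken against $\mu\otimes\mu$.

### A.1. Estimation within one subject

**LEMMA A.1.** *Let $F$ be real, symmetric and square integrable, with $\mu\{q:F(p,q)\ne0\}\le\omega$ for every $p$. Put*

$$T=\sum_{\{p,q\}\subset\mathcal P}F(p,q),\qquad v=\frac12\iint F^2,\qquad c=\frac12\iint(e^{iF}-1).$$

*Then $ET=\frac12\iint F$, $\;v\le\operatorname{var}T\le(1+2\omega)v$, and*

$$|Ee^{iT}-e^c|\le\omega v. \tag{A.1}$$

PROOF. Let $d(p)=\int|F(p,q)|\,\mu(dq)$. By Cauchy–Schwarz, $\int d^2\,d\mu\le2\omega v$. The Mecke formula gives the mean. Since two pairs share two, one or no points, it also gives

$$\operatorname{var}T=v+\int\Big\{\int F(p,q)\,\mu(dq)\Big\}^2\mu(dp),$$

which proves the variance bounds.

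Put $H=e^{iF}-1$. For $0\le\theta\le1$ we have $|H|\le|F|$ and $|1+\theta H|\le1$. Define

$$\Pi_\theta=\prod_{\{p,q\}\subset\mathcal P}\{1+\theta H(p,q)\},\qquad\psi(\theta)=E\Pi_\theta,$$

so that $\psi(0)=1$ and $\psi(1)=Ee^{iT}$. The derivative of $\Pi_\theta$ is bounded by the squared number of points, so we may differentiate under the expectation. By the Mecke formula,

$$\psi'(\theta)=\frac12\iint H(p,q)\,E\Big[\Pi_\theta\prod_{r\in\mathcal P}\{1+\theta H(p,r)\}\{1+\theta H(q,r)\}\Big].$$

For numbers in the unit disc, $|\prod z_k-1|\le\sum|z_k-1|$. Hence the product over $r$ differs from 1 by at most $\theta\{d(p)+d(q)\}$ in mean, and

$$|\psi'(\theta)-c\psi(\theta)|\le\frac\theta2\iint|F(p,q)|\{d(p)+d(q)\}=\theta\int d^2\,d\mu\le2\theta\omega v .$$

Finally, $\psi(1)-e^c=\int_0^1e^{(1-\theta)c}\{\psi'(\theta)-c\psi(\theta)\}\,d\theta$ and $\operatorname{Re}c\le0$. This gives (A.1). □

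Now fix one subject. Its units, marked by their errors, form a Poisson process $\mathcal P$ that is independent of $Z$. Its points are $p=(s,e)$, and its intensity is $\mu(dp)=\nu g(s/L)\,ds\,Q_s(de)$. For $p=(s,e)$ and $q=(t,e')$, put

$$X_p=Z(s)+e,\qquad\kappa_\Delta(p,q)=(Lh)^{-1/2}K\{(s-t-\Delta)/h\}.$$

Let $f$ be any fixed finite linear combination of functions of the two forms

$$\kappa_\Delta(p,q)\qquad\text{and}\qquad\kappa_\Delta(p,q)X_p(x_1)X_q(x_2). \tag{A.2}$$

Set $F(p,q)=f(p,q)+f(q,p)$, and define $T,v,c$ as in Lemma A.1, so that $T=\sum_{p\ne q}f(p,q)$. There is a set $J$, uniformly bounded and of length $O(h)$, such that

$$|F(p,q)|\le C(Lh)^{-1/2}\,U\,I(s-t\in J),\qquad U=(1+|X_p|)(1+|X_q|). \tag{A.3}$$

Thus *Lemma A.1 applies conditionally on $Z$, with $\omega=Ch$.* We write $E_Z$ and $\operatorname{var}_Z$ for conditional moments.

Averaged over the errors, $U^2$ is at most $C\{1+|Z(s)|^4+|Z(t)|^4\}$, whose mean is bounded. Hence, for any Borel set $B$,

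$$E\iint_{s\in B}F^2\le C|B|/L. \tag{A.4}$$

Let $T(I)$ be the part of $T$ coming from pairs with both locations in an interval $I$. Then $E_ZT(I)$ is a constant plus a linear combination of integrals of $\kappa_\Delta Z(s,x_1)Z(t,x_2)$. By assumption 3, each of these has variance at most

$$\frac{C|I|}{Lh}\iiint K\Big(\frac{u-\Delta}h\Big)K\Big(\frac{u'-\Delta}h\Big)|\mathcal M(x_1,x_2,x_1,x_2,u,u',w)|\,dw\,du\,du'\le\frac{Ch|I|}L .$$

Together with Lemma A.1 and (A.4), this gives

$$\operatorname{var}\{E_ZT(I)\}\le Ch|I|/L,\qquad\operatorname{var}T(I)\le C|I|/L. \tag{A.5}$$

The next lemma is the only place where assumptions 4 and 5 are used.

**LEMMA A.2.** (i) $E\iint\min(F^2,|F|^3)\to0$, *and* (ii) $E|v-Ev|\to0$.

PROOF. Let $I_1,\dots,I_n$ be the intervals of assumption 4(a). Under 4(b), divide $[0,L]$ into $n=\lceil L^{1/2}\rceil$ intervals of equal length $\ell$. Let $T_j,v_j,c_j$ be the versions of $T,v,c$ for $F$ restricted to $I_j\times I_j$.

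Suppose $F(p,q)\ne0$ and the two locations are not in a common $I_j$. Then $s$ lies outside all the intervals or within a bounded distance of an endpoint. By (A.4), such pairs contribute at most $C(L-n\ell+n)/L\to0$ to $E\iint F^2$, so they can be ignored in both (i) and (ii). We first prove (i) together with the following statement:

$$\text{the variables }nv_j\text{ are uniformly integrable over }j\text{ and }L. \tag{A.6}$$

*Under 4(b).* By (A.3), $nv_j\le C\ell^{-1}\int_{I_j}\{1+|Z(s)|^4\}\,ds$, which gives (A.6). With independent errors from $Q_s$ and $Q_t$, the variables $U^2$ are uniformly integrable over $s,t$. The expression in (i) is at most $C\sup_{s,t}E[U^2\min\{1,(Lh)^{-1/2}U\}]$, which therefore tends to zero.

*Under 4(a).* Both (i) and (A.6) are preserved by linear combinations, and both are immediate for $f=\kappa_\Delta$. So let $f$ be the second function in (A.2). Then $T_j$ is a multiple of $b(I_j)$.

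We use the device from Feller's converse to Lindeberg's theorem [3]. Let $T_j'$ be a conditionally independent copy of $T_j$ given $Z$. Take $\eta\le1$, as we may, and put $D_j=E_Z|T_j-T_j'|^{2+\eta}$. By (3) and (A.5),

$$ED_j\le Cn^{-1-\eta/2}.$$

Lemma A.1 gives $2v_j\le E_Z(T_j-T_j')^2$. By Jensen's inequality, $E(nv_j)^{1+\eta/2}\le n^{1+\eta/2}ED_j\le C$, proving (A.6).

Next let $\chi(x)=\cos x-1+x^2/2$, so that $0\le\chi(x)\le|x|^{2+\eta}$. By (A.1),

$$1+2\operatorname{Re}c_j\le|e^{c_j}|^2\le E_Z\cos(T_j-T_j')+Chv_j\le1-v_j+D_j+Chv_j .$$

That is, $\iint_{I_j\times I_j}\chi(F)\le D_j+Chv_j$. Summed over $j$, the right side has mean $O(n^{-\eta/2}+h)\to0$. For every $\epsilon>0$ we have $\min(x^2,|x|^3)\le\epsilon x^2+C_\epsilon\chi(x)$, so (i) follows from (A.4).

*Proof of (ii).* Let $W_j=\min(nv_j,A)$. This variable lies in $[0,A]$ and depends only on $Z$ on $I_j$. Nonconsecutive intervals are at least $\ell$ apart, so for them

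$$|\operatorname{cov}(W_j,W_k)|=\Big|\int_0^A\!\!\int_0^A\operatorname{cov}\{I(W_j>x),I(W_k>y)\}\,dx\,dy\Big|\le A^2\alpha(\ell).$$

Thus $\operatorname{var}(n^{-1}\sum W_j)\le A^2\{3/n+\alpha(\ell)\}\to0$. By (A.6), $E|\sum v_j-n^{-1}\sum W_j|$ is uniformly small for large $A$. This proves (ii). □

**LEMMA A.3.** *If $Ev\to\sigma^2$, then $T-ET\Rightarrow\operatorname{Normal}(0,\sigma^2)$.*

PROOF. By (A.1) and (A.4), $Ee^{i(T-ET)}=Ee^{c-iET}+O(h)$. Taylor's formula gives

$$c-iET=i(E_ZT-ET)-\frac v2+O\Big\{\iint\min(F^2,|F|^3)\Big\}.$$

By (A.5) and Lemma A.2, this tends to $-\sigma^2/2$ in probability. Since $|e^c|\le1$, bounded convergence yields $Ee^{i(T-ET)}\to e^{-\sigma^2/2}$. Apply this to every real multiple of $f$. □

For $a=(x_1,x_2,\Delta)$, put

$$f_a(p,q)=\kappa_\Delta(p,q)\{X_p(x_1)X_q(x_2)-\mathcal V(a)\},\qquad T_a=\sum_{p\ne q}f_a(p,q).$$

**LEMMA A.4.** *The variables $T_a-\gamma(Lh)^{1/2}\operatorname{bias}(a)$ converge jointly in law to a centered normal vector with covariance $\gamma\,\Xi$.*

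PROOF. For a function $\varphi$ of the lag,

$$\iint\varphi(s-t)=\nu^2L\int\varphi(u)f_1(u/L)\,du. \tag{A.7}$$

Hence

$$ET_a=\nu^2(Lh)^{1/2}\int K(z)\{\mathcal V(x_1,x_2,\Delta+hz)-\mathcal V(a)\}f_1\{(\Delta+hz)/L\}\,dz .$$

Replacing the last factor by $f_1(0)$ changes the integral by $O(h/L)$. Taylor's formula, the symmetry of $K$ and $Lh^5=O(1)$ then give $ET_a=\gamma(Lh)^{1/2}\operatorname{bias}(a)+o(1)$.

For two units at lag $u$ with independent errors, the covariance of $X_p(x_1)X_q(x_2)$ and $X_p(x_3)X_q(x_4)$ is $\Gamma_{1234}(u)$. If $\Delta\ne\Delta'$, then $\kappa_\Delta\kappa_{\Delta'}=0$ for small $h$. So (A.7) and continuity give

$$E\iint f_a(p,q)f_{a'}(p,q)\to\gamma R_KI(\Delta'=\Delta)\Gamma_{1234}(\Delta).$$

Also $f_{a'}(q,p)=f_{(x_4,x_3,-\Delta')}(p,q)$. For $f=\sum_a\lambda_af_a$ we therefore have

$$Ev=E\iint\{f(p,q)^2+f(p,q)f(q,p)\}\to\gamma\sum_{a,a'}\lambda_a\lambda_{a'}\Xi(a,a').$$

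Lemma A.3 and the Cramér–Wold device finish the proof. □

### A.2. Estimation with multiple subjects

PROOF OF THEOREM 1. Let $A(\Delta)$ be the sum of $\kappa_\Delta(p,q)$ over all subjects and all $p\ne q$ within a subject. Its mean is $R(Lh)^{1/2}\{\gamma+o(1)\}$ by (A.7), and its variance is $O(1)$ by (A.5). Hence

$$A(\Delta)/\{R(Lh)^{1/2}\}\to\gamma\quad\text{in probability}.$$

Within a subject, let $\overline X$ be the average of the $X_p$. By the Mecke formula, (A.7) and the integrability of $\mathcal V$, we have $E|\sum_pX_p|^2=O(L)$. The number of units is Poisson with mean $\nu L$, so $\overline X=O_p(L^{-1/2})$. The centered responses in (2) are $X_p-\overline X$. Using them in place of $X_p$ changes $T_a$ by at most

$$(|\overline X|+|\overline X|^2)\sum_{p\ne q}\kappa_\Delta(p,q)(1+|X_p|+|X_q|)=O_p(h^{1/2}),$$

because the sum has mean $O\{(Lh)^{1/2}\}$.

Writing $T_{a,r}$ for the statistic of subject $r$, we obtain $A(\Delta)\{\widehat{\mathcal V}(a)-\mathcal V(a)\}=\sum_rT_{a,r}+o_p(1)$. Since $(Lh)^{1/2}\operatorname{bias}(a)=O(1)$,

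$$(RLh)^{1/2}\{\widehat{\mathcal V}(a)-\mathcal V(a)-\operatorname{bias}(a)\}=\frac{1+o_p(1)}{\gamma R^{1/2}}\sum_{r=1}^R\{T_{a,r}-\gamma(Lh)^{1/2}\operatorname{bias}(a)\}+o_p(1). \tag{A.8}$$

The subjects are independent, so Lemma A.4 and Slutsky's theorem give the result. □

PROOF OF THEOREM 2. If $h<|\Delta|$, then $K_h(|u|-|\Delta|)=K_h(u-\Delta)+K_h(u+\Delta)$. Interchanging $p$ and $q$ shows that $A(\Delta)=A(-\Delta)$. Hence

$$\widetilde{\mathcal V}(x_1,x_2,\Delta)=\tfrac12\{\widehat{\mathcal V}(x_1,x_2,\Delta)+\widehat{\mathcal V}(x_1,x_2,-\Delta)\},$$

and this identity also holds at $\Delta=0$. Both $\mathcal V$ and the bias are even in $\Delta$. Apply Theorem 1, and average $\Xi$ over the four choices of sign in $(\pm\Delta,\pm\Delta')$. □

PROOF OF COROLLARY 1. Let a subscript $+$ denote summation over $x_2\le x_1$. Then

$$\widehat\rho(\Delta)-\rho(\Delta)=\frac{(\widetilde{\mathcal V}-\mathcal V)_+(\Delta)-\rho(\Delta)(\widetilde{\mathcal V}-\mathcal V)_+(0)}{\widetilde{\mathcal V}_+(0)} .$$

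By Theorem 2, the denominator tends to $G_+$ in probability, and the two terms of the numerator are asymptotically independent and normal. Their biases and variances give the stated limit. □

### A.3. The moment condition

PROOF OF PROPOSITION 1. Take $R=m=\nu=1$, $g\equiv1$, no measurement error, and $h=L^{-1/2}$. Put $\beta(t)=(1+|t|)^{1/8}$. Let $\xi$ have independent increments, with a centered Gaussian part of variance density $1-\beta^{-2}$ and equally likely jumps $\pm\beta$ at total rate $\beta^{-4}$. Define

$$Z(s)=\int\phi(s-t)\,\xi(dt),$$

where $\phi\ge0$ is smooth, is supported on $[-2,2]$, and equals 1 on $[-1,1]$.

The cumulant densities of $\xi$ of orders $2,4,6,8$ are $1,1,\beta^2,\beta^4$, and the odd ones vanish. So the moments of $Z$ up to order four are stationary and smooth, and $Z$ has a finite range of dependence. Assumptions 1–3 and 5–7 hold, also in the stronger forms stated in [9]. Moreover, $EZ(s)^8\le CLh$ on $[0,L]$.

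To check (3), take $f=\kappa_\Delta X_pX_q$, and split $T$ according to the unit interval containing $s$. The $O(L)$ pieces have a finite range of dependence. By the Mecke formula, the number of pairs contributing to a piece has fourth moment $O(h)$. Each piece thus has second moment $O\{h/(Lh)\}$ and fourth moment $O\{h\cdot Lh/(Lh)^2\}$, and both are $O(1/L)$. Hence $E(T-ET)^4\le C$. Also $\operatorname{var}T\ge Ev$, which is bounded below because $EZ(s)^2Z(t)^2\ge\{EZ(s)^2\}^2>0$. So (3) holds for $I=[0,L]$ with $\eta=2$.

Now take $f=f_a$ at $\Delta=0$. The same splitting writes $\iint(e^{iF}-1-iF)$ as a sum of $O(L)$ pieces with finite range of dependence, each with second moment $O(Lh/L^2)$. With (A.5), this gives $E|c-Ec|^2=O(h)$. By (A.1),

$$|Ee^{iT}|=\exp\Big\{-\frac12Ev+\frac12E\iint\chi(F)\Big\}+o(1).$$

Let $s\in[L/2,L]$ and $|s-t|\le h$, and write $c_0$ for small positive constants. With probability at least $c_0L^{-1/2}$, the only jump in $[s-3,s+3]$ is a positive one within distance $1/2$ of $s$, and the Gaussian parts of $Z(s)$ and $Z(t)$ are bounded by a fixed constant. On this event $Z(s)Z(t)\ge c_0L^{1/4}$, so $F\ge c_0K\{(s-t)/h\}$. Since $\chi$ is positive and increasing on $(0,\infty)$,

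$$E\iint\chi(F)\ge c_0L^{-1/2}\cdot Lh=c_0 .$$

Therefore $\liminf|Ee^{iT}|>\exp\{-\gamma\,\Xi(a,a)/2\}$, and the conclusion of Lemma A.4 fails. Neither (A.8) nor the calculation of $\lim Ev$ used assumption 4, so the conclusion of Theorem 1 fails as well. □
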